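# A short proof of Haspot's bmo⁻¹ theorem for the Korteweg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haspot proved that the Korteweg system has a unique local strong solution when the initial density is bounded above and below and the effective momenta are small in $\mathrm{bmo}^{-1}$. His proof rests on the Koch–Tataru bilinear estimate. We give a short self-contained proof that uses only the decay of a Schwartz kernel, one energy inequality and the contraction principle. It also removes two hypotheses. The same formulation gives a short proof of Haspot's global theorem in Besov spaces.

## 1. Results

Let $\mu,\kappa>0$ and $P\in C^\infty(0,\infty)$. The density $\rho>0$ and the momentum $m=\rho u$ on $\mathbb R^N$ satisfy

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}m=0,\\
&\partial_tm+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(2\mu\rho\,Du)+\nabla P(\rho)=2\kappa^2\rho\,\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho},
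\end{aligned}\tag{1}
$$

where $Du$ is the symmetric gradient. Put

$$
\delta=|\mu^2-\kappa^2|^{1/2},\qquad v=m+\mu\nabla\rho,\qquad g=\delta\nabla\rho,\qquad w=(v,g),
$$

and define $w_0$ from the data $(\rho_0,m_0)$ in the same way. For $\kappa\le\mu$, the effective momenta $\rho v_1,\rho v_2$ of [H1] are $v-g$ and $v+g$.

For functions on $(0,T]\times\mathbb R^N$, with $T<\infty$, set

$$
[f]=\sup_{x,\ 0<t\le T}t^{-N/2}\int_0^t\!\!\int_{B(x,\sqrt t)}|f|,
$$

$$
\|w\|_X=\sup_{0<t\le T}\sqrt t\,\|w(t)\|_\infty+[\,|w|^2]^{1/2},\qquad
\|f\|_Y=\sup_{0<t\le T}t\,\|f(t)\|_\infty+[f].
$$

Thus $X$ is the space $\mathcal E_T$ of [H1]. By definition, $\|w_0\|_{\mathrm{bmo}^{-1}_T}=[\,|e^{t\Delta}w_0|^2]^{1/2}$.

A *strong solution* is a smooth solution of (1) on $(0,T]\times\mathbb R^N$ such that $\rho$ and $1/\rho$ are bounded, $w\in X$, and $(\rho,m)(t)\to(\rho_0,m_0)$ in $\mathcal S'$ as $t\to0$.

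**Theorem 1.** *Let $N\ge1$. There are $\varepsilon,r>0$, depending only on $N,\mu,\kappa$, with the following property. Suppose that $0<a\le\rho_0\le b$, put $L=\max_{[a/2,2b]}|P'|$, and assume*

$$
\|w_0\|_{\mathrm{bmo}^{-1}_T}+TLb\le\varepsilon a. \tag{2}
$$

*Then (1) has exactly one strong solution on $(0,T]$ with $\|w\|_X\le ra$. It satisfies $a/2\le\rho\le2b$ and $\sup_t\sqrt t\,\|\nabla\rho(t)\|_\infty<\infty$.*

This contains the main theorem of [H1] (Theorem 1 there). That theorem assumes that $\kappa\le\mu$, that $T$ is small, and that both Helmholtz components of $v_0\pm g_0$ are small in $\mathrm{bmo}^{-1}_T$. These assumptions imply (2) by the triangle inequality. Uniqueness in [H1] is also obtained in a small ball of $X$. When $\kappa=\mu$ we have $g=0$, so, as in [H1], there is no smallness condition on $\rho_0$.

For the global result, write $B^s=\dot B^s_{2,\infty}$ and let $\Delta_j$ be the homogeneous Littlewood–Paley blocks. The norm of $E^s=\widetilde L^\infty(\mathbb R_+;B^s)\cap\widetilde L^1(\mathbb R_+;B^{s+2})$ is

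$$
\|f\|_{E^s}=\sup_j2^{js}\big(\|\Delta_jf\|_{L^\infty_tL^2_x}+4^j\|\Delta_jf\|_{L^1_tL^2_x}\big).
$$

**Theorem 2.** *Let $N\ge2$, $\bar\rho>0$ and $P'(\bar\rho)>0$, and write $q=\rho-\bar\rho$. If*

$$
\eta=\|q_0\|_{B^{N/2-1}\cap B^{N/2}\cap L^\infty}+\|u_0\|_{B^{N/2-1}}
$$

*is small enough, then (1) has a global solution, strong on every $(0,T]$, such that for $\frac12\le\gamma\le\frac32$*

$$
\|q\|_{L^\infty_{t,x}}+\|(q,w)\|_{E^{N/2-1}}+\|q\|_{E^{N/2}}+\sup_{t>0}t^{\gamma/2}\|(q,w)(t)\|_{B^{N/2-1+\gamma}}\le C\eta .
$$

Theorem 2 of [H1] is the case $\kappa\le\mu$, $\frac34<\gamma<1$.

### Previous work

Danchin and Desjardins [DD] proved well-posedness in critical Besov spaces with continuous density. Charve, Danchin and Xu [CDX] proved Gevrey smoothing in that setting. Haspot allowed discontinuous densities in [H2] and reached $L^\infty\times\mathrm{bmo}^{-1}$ in [H1]. Recent global results such as [HMZ] concern large but regular data.

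The only proof of the $\mathrm{bmo}^{-1}$ theorem that I know is the one in [H1]. It applies the Helmholtz projections, quotes the Koch–Tataru bilinear estimate [KT], and runs a contraction on triples $(\rho,\rho v_1,\rho v_2)$ in a weighted norm. The quoted estimate carries the difficulty. Its standard proof, reviewed in [L], uses Oseen kernel bounds, a three-part splitting, a Carleson-type lemma and maximal regularity. The proof of Auscher and Frey [AF] uses tent spaces and Hardy spaces.

### What is new

The proof of Theorem 1 in Sections 2–4 quotes nothing from [H1] or [KT]. It uses no singular integrals, no maximal regularity and no Littlewood–Paley theory. It rests on three observations.

1. If one does not project, the linear operator acting on $w$ is a coercive *differential* operator. Its semigroup therefore has a Schwartz kernel.
2. The Duhamel term is then the divergence of a *bounded* function. One energy inequality for this function replaces the Koch–Tataru estimate.
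3. The density is an affine function of $w$, so it drops out of the contraction.

The argument needs neither $\kappa\le\mu$ nor any assumption on Helmholtz components. As far as I know, both extensions are new for these data.

The proof of the global theorem in [H1] uses frequency-dependent Lyapunov functionals, an explicit diagonalisation, and two fixed-point maps glued at a positive time. Section 5 replaces these by a single contraction.

Several ideas are borrowed. Effective velocities go back to Bresch and Desjardins and, for this system, to Jüngel [J]; our unknowns are linear combinations of those in [H1]. Obtaining a Carleson bound from a sup bound and a local energy estimate is the method of Koch and Lamm [KL1, KL2] for geometric flows. Section 5 uses the time weights of Fujita and Kato [FK], and it splits the density into a free part and a better remainder, as in [H2].

## 2. The system is semilinear

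In Sections 2–4, constants implied by $\lesssim$ depend only on $N,\mu,\kappa$. Let $\sigma=\operatorname{sgn}(\mu^2-\kappa^2)$. The identities

$$
2\rho\,Du=2Dm-\frac{m\otimes\nabla\rho+\nabla\rho\otimes m}{\rho},\qquad
2\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho}=\nabla\Delta\rho-\operatorname{div}\frac{\nabla\rho\otimes\nabla\rho}\rho
$$

turn the momentum equation into

$$
\partial_tm-\mu\nabla\operatorname{div}m-\mu\Delta m-\kappa^2\nabla\Delta\rho
=-\operatorname{div}\Big(\frac{v\otimes v-\sigma g\otimes g}\rho+P(\rho)I\Big).
$$

By the mass equation, the left side equals $\partial_tv-\mu\Delta v+\sigma\delta\nabla\operatorname{div}g$. Hence

$$
\partial_t\rho-\mu\Delta\rho=-\operatorname{div}v,\qquad \partial_tw-Aw=-\operatorname{div}F(\rho,w), \tag{3}
$$

where

$$
\begin{aligned}
Aw&=\big(\mu\Delta v-\sigma\delta\nabla\operatorname{div}g,\ \ \mu\Delta g-\delta\nabla\operatorname{div}v\big),\\
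F(\rho,w)&=\Big(\frac{v\otimes v-\sigma g\otimes g}\rho+\big(P(\rho)-P(a)\big)I,\ \ 0\Big).
\end{aligned}
$$

The equation for $g$ is $\delta\nabla$ applied to the equation for $\rho$.

Conversely, regard $\rho,v,g$ as independent unknowns in (3). Then $g-\delta\nabla\rho$ solves the heat equation in $\mathcal S'$ with zero data, so it vanishes. A smooth solution of (3) therefore gives a solution of (1), with $m=v-\mu\nabla\rho$.

The symbol of $A$ satisfies, for $z=(z_1,z_2)\in\mathbb C^N\times\mathbb C^N$,

$$
-\operatorname{Re}\langle\widehat A(\xi)z,z\rangle
=\mu|\xi|^2|z|^2-(1+\sigma)\delta\operatorname{Re}\big((\xi\cdot z_1)\overline{(\xi\cdot z_2)}\big)\ge\nu|\xi|^2|z|^2. \tag{4}
$$

Here $\nu=\mu-\frac12(1+\sigma)\delta$ is positive, because $\delta<\mu$ when $\sigma=1$.

Thus $|e^{t\widehat A(\xi)}|\le e^{-\nu t|\xi|^2}$. Since $\widehat A$ is a polynomial, the formula $\partial e^M=\int_0^1e^{sM}(\partial M)e^{(1-s)M}ds$ shows that $e^{\widehat A}$ is a Schwartz function. By homogeneity,

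$$
e^{tA}f=K_t*f,\qquad K_t=t^{-N/2}K(\cdot/\sqrt t),\qquad K\in\mathcal S .
$$

The same holds for $A-\theta\Delta$ if $0\le\theta<\nu$.

Elements of $X$ and $Y$ are integrable against $(1+|x|)^{-N-1}dx\,dt$. If $\rho,1/\rho$ are bounded and $w\in X$, then $F\in Y$, so Duhamel's formula applies in $\mathcal S'$. In this class, (3) with its initial data is equivalent to

$$
\begin{aligned}
\rho&=R[w]:=e^{\mu t\Delta}\rho_0-\int_0^te^{\mu(t-s)\Delta}\operatorname{div}v\,ds,\\
w&=e^{tA}w_0-\int_0^te^{(t-s)A}\operatorname{div}F(\rho,w)\,ds .
\end{aligned}\tag{5}
$$

## 3. The linear estimate

**Lemma 3.**

*(i) If $W(t)=\int_0^te^{(t-s)A}f(s)\,ds$, then $\|\nabla W\|_X\lesssim\|f\|_Y$.*

*(ii) $\|e^{tA}w_0\|_X\lesssim\|w_0\|_{\mathrm{bmo}^{-1}_T}$.*

**Proof.** For $s\le t/2$ we have $|K_{t-s}(y)|\lesssim t^{-N/2}(1+|y|/\sqrt t)^{-N-1}$. Summing over a grid of cubes of diameter $\sqrt t$ gives the pointwise bound

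$$
\int_0^{t/2}|K_{t-s}|*|f(s)|\,ds\lesssim[f]. \tag{6}
$$

The same bound holds with $\nabla K$ in place of $K$.

(i) Let $\|f\|_Y=1$. Use (6) for $s<t/2$ and $|f(s)|\le2/t$ for $s>t/2$. Since $\nabla(K_t)=t^{-1/2}(\nabla K)_t$, we obtain

$$
|W|\lesssim1,\qquad|\nabla W|\lesssim t^{-1/2}. \tag{7}
$$

It remains to bound $[\,|\nabla W|^2]$. By translation and parabolic scaling, it suffices to bound $\int_0^1\int_{B(0,1)}|\nabla W|^2$ when $T\ge1$.

Fix $\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $V=\varphi W$. Because $A$ is a second-order differential operator,

$$
\partial_tV-AV=G,\qquad |G|\lesssim(|f|+|W|+|\nabla W|)\,\mathbf 1_{B(0,2)} .
$$

By (7) and $[f]\le1$, we have $\|G\|_{L^1((0,1)\times\mathbb R^N)}\lesssim1$. For $\tau>0$, the functions $V,\nabla V,G$ are bounded and compactly supported on $[\tau,1]\times\mathbb R^N$, so we may test the equation with $V$. By (4) and Plancherel's theorem,

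$$
\nu\int_\tau^1\|\nabla V\|_2^2\,dt\le\tfrac12\|V(\tau)\|_2^2+\|V\|_{L^\infty}\|G\|_{L^1}\lesssim1 .
$$

Letting $\tau\to0$ proves (i).

(ii) Put $h(s)=e^{s\Delta}w_0$, $z(s)=e^{sA}w_0$ and $\theta=\min(1,\nu/2)$. Let $\widetilde K\in\mathcal S$ be the kernel of $e^{A-\theta\Delta}$. Then $z(s)=\widetilde K_s*h(\theta s)$, so by Cauchy–Schwarz

$$
|z(s,x)|^2\lesssim\int|\widetilde K(y)|\,|h(\theta s,x-\sqrt s\,y)|^2\,dy .
$$

If $s\le t$ and $x\in B(x_0,\sqrt t)$, then $x-\sqrt s\,y\in B(x_0,(1+|y|)\sqrt t)$. This ball is covered by $C(1+|y|)^N$ balls of radius $\sqrt t$. Integrating in $s$ and $x$ therefore gives $[\,|z|^2]\lesssim[\,|h|^2]$.

Finally, $z(t)=K_{t-s}*z(s)$ gives $|z(t)|^2\lesssim|K_{t-s}|*|z(s)|^2$. Integrating over $0<s<t/2$ and using (6), we get $t|z(t)|^2\lesssim[\,|z|^2]$. ∎

## 4. Proof of Theorem 1

**The contraction.** Let $0<r\le1$, to be chosen, and put $\varepsilon=r^2$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$,

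$$
\|R[w]-R[w']\|_\infty\lesssim\|w-w'\|_X .
$$

Also $a\le R[0]\le b$. For small $r$, it follows that $a/2\le R[w]\le2b$ on the ball $\|w\|_X\le ra$.

On this ball, $F[w]=F(R[w],w)$ satisfies the pointwise bounds

$$
|F[w]|\lesssim\frac{|w|^2}a+Lb,
$$

$$
|F[w]-F[w']|\lesssim\frac{|w|+|w'|}a\,|w-w'|+\Big(\frac{|w|^2}{a^2}+L\Big)\big|R[w]-R[w']\big| .
$$

Cauchy–Schwarz gives $\big\||w||w'|\big\|_Y\le\|w\|_X\|w'\|_X$. Moreover $\|1\|_Y\lesssim T$, and $TL\le\varepsilon$ by (2). Define

$$
\Phi(w)=e^{tA}w_0-\int_0^te^{(t-s)A}\operatorname{div}F[w]\,ds .
$$

Derivatives commute with $e^{tA}$, so Lemma 3, applied to each column of $F$, gives

$$
\|\Phi(w)\|_X\le Cr^2a,\qquad\|\Phi(w)-\Phi(w')\|_X\le Cr\|w-w'\|_X,
$$

with $C=C(N,\mu,\kappa)$. Take $r\le1/(2C)$. Then $\Phi$ is a contraction of the ball, and (5) has exactly one solution with $\|w\|_X\le ra$. Every strong solution satisfies (5), so uniqueness follows.

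**Smoothness.** It remains to check that this solution is smooth. The argument applies to any solution of (5) with $\rho,1/\rho$ bounded and $w\in X$.

Write (3) as $\partial_tU-\mathcal AU=-\operatorname{div}H(U)$, where $U=(\rho,w)$, $\mathcal A=\operatorname{diag}(\mu\Delta,A)$, and $H$ is smooth on $\{\rho>0\}$. For $0<\tau\le t\le T$, the function $U$ takes values in a compact subset of $\{\rho>0\}$, and

$$
U(t)=e^{(t-\tau)\mathcal A}U(\tau)-\int_\tau^te^{(t-s)\mathcal A}\operatorname{div}H(U(s))\,ds .
$$

Since $e^{t\mathcal A}$ has a Schwartz kernel at scale $\sqrt t$, the usual Hölder norms satisfy

$$
\|\nabla e^{t\mathcal A}f\|_{C^{(k+1)/2}}\le C_{k,T}\,t^{-3/4}\|f\|_{C^{k/2}}\qquad(k=0,1,2,\dots),
$$

with $C^0$ read as $L^\infty$. So a $C^{k/2}$ bound for $U$ on $[\tau,T]$ gives a $C^{(k+1)/2}$ bound on $[\tau',T]$ for every $\tau'>\tau$. By induction $U$ is smooth in $x$, and by the equation it is smooth in $t$. By Section 2 it gives a strong solution of (1).

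Finally, for $t\le T$ the function $(s,x)\mapsto(\rho,\sqrt t\,w)(ts,\sqrt t\,x)$ solves (3) with pressure $tP$. For $\frac12\le s\le1$ its values lie in a compact subset of $\{\rho>0\}$ that does not depend on $t$. The same argument bounds its gradient at $s=1$, uniformly in $t$. Hence $\sqrt t\,\|\nabla\rho(t)\|_\infty$ is bounded. ∎

**Remark.** The $\mathrm{bmo}^{-1}_T$ norm is nondecreasing in $T$, and $\|f\|_{\mathrm{bmo}^{-1}_T}\lesssim\sqrt T\|f\|_\infty$. So (2) holds for small $T$ whenever $w_0$ lies in the $\mathrm{bmo}^{-1}_1$-closure of $L^\infty$, whatever its size. This gives Corollary 1 of [H1].

## 5. Proof of Theorem 2

Constants may now depend also on $P$ and $\bar\rho$. Put $\alpha=(N-1)/2\in(0,N/2)$. We use two textbook facts from [BCD, Chapter 2].

**(P1)** Let $f,h\in\dot H^\alpha\cap\dot H^{\alpha+1}$ and $s\in\{\alpha,\alpha+1\}$, and let $\Gamma$ be smooth with $\Gamma(0)=0$. Then

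$$
\|fh\|_{\dot H^s}\lesssim\|f\|_\infty\|h\|_{\dot H^s}+\|h\|_\infty\|f\|_{\dot H^s},\qquad
\|\Gamma(f)\|_{\dot H^s}\le C(\Gamma,\|f\|_\infty)\|f\|_{\dot H^s}.
$$

**(P2)** If $|s|<N/2$ and $p\in\{2,\infty\}$, then

$$
\|hf\|_{\dot B^s_{2,p}}\lesssim\|h\|_{B^{N/2}\cap L^\infty}\|f\|_{\dot B^s_{2,p}}.
$$

The second fact follows directly from Bony's decomposition. The paraproduct $T_hf$ uses $h\in L^\infty$, the paraproduct $T_fh$ uses $f\in\dot B^{s-N/2}_{\infty,p}$, and the remainder lies in $\dot B^{s+N/2}_{1,p}\subset\dot B^s_{2,p}$.

**Step 1: the semigroup.** Let $\beta=P'(\bar\rho)$ and $\Pi(q)=P(\bar\rho+q)-P(\bar\rho)-\beta q$. Use the unknown $U=(\sqrt\beta\,q,w)$, and move $\operatorname{div}v$ and $\beta\nabla q$ to the left in (3). The only remaining source term is $-\operatorname{div}\widetilde F$, in the equation for $v$, where

$$
\widetilde F=\frac{v\otimes v-\sigma g\otimes g}{\bar\rho+q}+\Pi(q)I .
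$$

The two first-order terms form a skew-adjoint operator on $U$. By (4) and $\nu\le\mu$, the resulting linear semigroup $S(t)$ therefore satisfies

$$
|\widehat S(t,\xi)|\le e^{-\nu t|\xi|^2}. \tag{8}
$$

By (P2), applied to $m_0=\bar\rho u_0+q_0u_0$, we have $\|U_0\|_{B^{N/2-1}}\lesssim\eta$.

**Step 2: the norm.** Define

$$
|f|_t^2=\int|\xi|^{2\alpha}(1+t|\xi|^2)|\widehat f(\xi)|^2\,d\xi,\qquad\|U\|_Z=\sup_{t>0}t^{1/4}|U(t)|_t .
$$

By (8),

$$
|S(t)U_0|_t^2\lesssim\eta^2\sum_j2^j(1+4^jt)e^{-c4^jt}\lesssim\eta^2t^{-1/2},
$$

so $\|S(t)U_0\|_Z\le C_0\eta$. Since $1+t|\xi|^2\le(1+s|\xi|^2)(1+(t-s)|\xi|^2)$, we also have

$$
|\nabla S(t-s)f|_t\lesssim(t-s)^{-1/2}|f|_s\qquad(0<s<t). \tag{9}
$$

The same bound holds for $e^{\mu(t-s)\Delta}$.

Let $M_t(h)$ be the larger of $\|h\|_\infty$ and the operator norm of $f\mapsto hf$ for $|\cdot|_t$. This norm is submultiplicative. Cauchy–Schwarz in $\xi$ gives $\|h\|_\infty\lesssim t^{-1/4}|h|_t$, so by (P1)

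$$
M_t(h)\lesssim t^{-1/4}|h|_t . \tag{10}
$$

**Step 3: the density.** The functions $e^{\mu t\Delta}q_0$ and $\sqrt t\,\nabla e^{\mu t\Delta}q_0$ have norm $\lesssim\eta$ in $B^{N/2}\cap L^\infty$. Also $|f|_t\simeq\|f\|_{\dot H^\alpha}+\sqrt t\,\|\nabla f\|_{\dot H^\alpha}$. Hence (P2) and the Leibniz rule give $M_t(R[0]-\bar\rho)\lesssim\eta$. By (9) and (10),

$$
M_t(R[w]-R[w'])\lesssim\|w-w'\|_Z\;t^{-1/4}\!\int_0^t(t-s)^{-1/2}s^{-1/4}ds\lesssim\|w-w'\|_Z .
$$

We work in the closed set

$$
\mathcal U=\{U:\ \|U\|_Z\le2C_0\eta,\ \ \bar\rho+q=R[w]\},
$$

which contains $S(t)U_0$. If $\eta$ is small, then $M_t(q)\le\bar\rho/2$ on $\mathcal U$. A Neumann series and the identity $1/\rho-1/\rho'=(\rho'-\rho)/(\rho\rho')$ then give, for $U,U'\in\mathcal U$,

$$
M_t(1/\rho)\le2/\bar\rho,\qquad M_t(1/\rho-1/\rho')\lesssim\|U-U'\|_Z . \tag{11}
$$

**Step 4: the contraction.** Write

$$
\Pi(q)-\Pi(q')=(q-q')\int_0^1\Pi'\big(q'+\lambda(q-q')\big)\,d\lambda .
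$$

Since $\Pi'(0)=0$ and $|q|,|q'|\le\bar\rho/2$, (P1) bounds the $|\cdot|_t$ norm of the integral by $C\eta t^{-1/4}$. Together with (10) and (11), this yields on $\mathcal U$

$$
|\widetilde F[U](t)|_t\lesssim\eta^2t^{-3/4},\qquad
|\widetilde F[U](t)-\widetilde F[U'](t)|_t\lesssim\eta\,t^{-3/4}\|U-U'\|_Z . \tag{12}
$$

Consider the map

$$
U\mapsto S(t)U_0-\int_0^tS(t-s)\big(0,\operatorname{div}\widetilde F[U],0\big)\,ds .
$$

Its values satisfy $\bar\rho+q=R[w]$, because the first equation has no source term. By (9), (12) and $\int_0^t(t-s)^{-1/2}s^{-3/4}ds=Ct^{-1/4}$, it is a contraction of $\mathcal U$ for small $\eta$.

The fixed point solves (3), and $\|q\|_{L^\infty_{t,x}}\lesssim\eta$ by Step 3. By (10), $\|w(t)\|_\infty\lesssim\eta t^{-1/2}$. The Sobolev embedding $\dot H^\alpha\subset L^{2N}$ and Hölder's inequality give

$$
\int_{B(x,\sqrt t)}|w(s)|^2\lesssim\eta^2\,t^{(N-1)/2}s^{-1/2}.
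$$

Hence $\|w\|_X\lesssim\eta$ for every $T$. By the smoothness argument of Section 4, we have a strong solution of (1).

**Step 5: the Besov bounds.** By the definition of $|\cdot|_t$,

$$
\|\Delta_jf\|_2\lesssim2^{-j\alpha}(1+4^jt)^{-1/2}|f|_t .
$$

Taking $f=U(t)$ gives the time-weighted bound of the theorem, since $(2^j\sqrt t)^{\gamma-1/2}\le(1+4^jt)^{1/2}$. Taking $f=\widetilde F(t)$ and using (12) gives

$$
2^{jN/2}\|\Delta_j\widetilde F\|_{L^1_tL^2_x}\lesssim\eta^2\int_0^\infty\frac{(4^jt)^{1/4}}{(1+4^jt)^{1/2}}\,\frac{dt}t\lesssim\eta^2 .
$$

By (8) and Duhamel's formula,

$$
\|\Delta_jU\|_{L^\infty_tL^2_x}+4^j\|\Delta_jU\|_{L^1_tL^2_x}\lesssim\|\Delta_jU_0\|_2+2^j\|\Delta_j\widetilde F\|_{L^1_tL^2_x}.
$$

Therefore $\|U\|_{E^{N/2-1}}\lesssim\eta$. The same inequality for $\partial_tq-\mu\Delta q=-\operatorname{div}v$ gives

$$
\|q\|_{E^{N/2}}\lesssim\|q_0\|_{B^{N/2}}+\|v\|_{E^{N/2-1}}\lesssim\eta .
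$$

This completes the proof. ∎
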